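\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label={\normalfont(\roman*)}}

\newtheorem{mainresult}{Theorem}
\newtheorem{maincor}[mainresult]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\vS}{\vec S}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\lk}{\mathrel{\triangleright}}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\inter}{int}

\title{Tangle-tree duality in infinite graphs for unbounded stars}
\author{Claude}
\date{Autonomous unpublished manuscript}
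\subjclass{05C83, 05C63, 05C40, 05C05}
\keywords{Tangle-tree duality, infinite graphs, tree-decomposition, haven, end, torso.}

\begin{document}

\begin{abstract}
We extend Albrechtsen's tangle-tree duality theorem for infinite graphs from stars with interiors of bounded size to all stars that are finite or have finite interior. The obstructions are tangles of order~$k$ and rank at most $k-1$. This bound is best possible, and the remaining condition on the stars cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Many structure theorems say that a graph either splits, in a tree-like way, into simple pieces, or contains a cohesive substructure which prevents this. The model for such results is the \emph{tangle-tree duality theorem} of Robertson and Seymour~\cite{GMX}. Diestel and Oum~\cite{DO} turned it into a theorem in which the meaning of `simple' is a parameter. The pieces are described by \emph{stars}: sets of separations of order~$<k$ which point towards each other, and thereby enclose a vertex set, the \emph{interior} of the star. One prescribes a set~$\cF$ of stars, essentially arbitrary except that it must be closed under an uncrossing operation called \emph{shifting}. A finite graph then has either an \emph{$S_k$-tree over~$\cF$}, which decomposes it into pieces from~$\cF$, or an \emph{$\cF$-tangle}, a consistent orientation of its separations of order~$<k$ that contains no star from~$\cF$. (Definitions are given in Section~\ref{sec:prelim}.)

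Even an infinite tree has tangles of every order, so both alternatives need adjusting in infinite graphs. Let $\cU_k$ be the set of stars whose interior has fewer than~$k$ vertices, and let $\cU_k^\infty$ be the set of infinite stars in~$\cU_k$. We call a $\cU_k$-tangle a \emph{haven}, after~\cite{ST}, and a haven that avoids~$\cF$ a \emph{principal $\cF$-tangle}. An $S_k$-tree is \emph{weakly exhaustive} if no vertex of the graph is lost along one of its rays, so that it describes a tree-decomposition. Albrechtsen proved the following theorem for `nice' sets of stars, a class of sets closed under shifting.

\begin{mainresult}[{\cite[Theorem~7]{A}}]\label{main:A}
If $\cF$ is a nice set of stars in~$\vS_k$ whose interiors have bounded finite size, then a graph has precisely one of the following:
\begin{enumerate}
\item a principal $\cF$-tangle not induced by an end of combined degree $<k$;
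\item a weakly exhaustive $S_k$-tree over $\cF\cup\cU_k^\infty$.
\end{enumerate}
\end{mainresult}

The theorem of Diestel and Oum needs no bound on the interiors, and natural sets of stars, such as those with a finite planar torso, have none. But Theorem~\ref{main:A} is false without the bound \cite[Example~5.4]{A}. In that example $k=5$, the graph is a one-way infinite chain of copies of~$K_8$ with overlaps of size four, and $\cF$ has a star enclosing each initial segment of the chain. The only $\cF$-tangle comes from the end, which has degree~$4$. Yet there is no tree, because the stars that can accommodate a distant~$K_8$ all reach back to the start of the chain.

In this paper we determine the obstructions that appear once the bound is removed. For a finite set~$Z$ of vertices, consider the stars in~$\cF$ that lie `beyond~$Z$':
\[
\cF_Z:=\{\sigma\in\cF : Z\subseteq A\text{ for some }(A,B)\in\sigma\}.
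\]
Far out along a ray, a weakly exhaustive tree can only use stars from~$\cF_Z$. This suggests the following hierarchy, relative to~$\cF$. A haven has \emph{rank~$0$} if it is not induced by an end of combined degree~$<k$. A haven~$\tau$ has \emph{rank at most $n+1$} if there is a finite set~$Z$ such that every separation in~$\tau$ lies in some principal $\cF_Z$-tangle of rank at most~$n$. In the example above the end has rank~$1$, since it is a limit of the tangles defined by the cliques. Our main result reads as follows.

\begin{mainresult}\label{main:dual}
Let $G$ be a graph, let $k\geq1$ be an integer, and let $\cF$ be a set of stars in~$\vS_k$ that is closed under shifting. Suppose that each star in~$\cF$ is finite or has finite interior. Then $G$ has precisely one of the following:
\begin{enumerate}
\item a principal $\cF$-tangle of rank at most $k-1$;
\item a weakly exhaustive $S_k$-tree over $\cF\cup\cU_k$.
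\end{enumerate}
\end{mainresult}

When the interiors are restricted, the hierarchy collapses.

\begin{mainresult}\label{main:collapse}
In Theorem~\ref{main:dual}, `rank at most $k-1$' can be replaced with `rank at most~$1$' if all stars in~$\cF$ have finite interior, and with `rank~$0$' if their interiors have bounded finite size.
\end{mainresult}

\noindent The last case contains Theorem~\ref{main:A}; see Section~\ref{sec:rank}. The first case applies to decompositions over an arbitrary minor-closed class of finite graphs, in the spirit of the clique-sum theorems studied for infinite graphs in~\cite{KT}.

\begin{maincor}\label{main:torso}
Let $\cC$ be a minor-closed class of finite graphs containing~$K_{k-1}$, and let $\cF$ be the set of stars in~$\vS_k$ whose torso lies in~$\cC$. Then $G$ has a tree-decomposition of adhesion~$<k$ with all torsos in~$\cC$ if and only if it has no $\cF$-tangle of rank at most~$1$.
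\end{maincor}

One might hope for a version of Theorem~\ref{main:dual} with a smaller bound on the rank, or with no condition on the stars at all. Neither exists.

\begin{mainresult}\label{main:sharp}
\leavevmode
\begin{enumerate}
\item For every $k\geq2$ there are a locally finite graph and a set~$\cF$ of finite stars, closed under shifting, such that the only principal $\cF$-tangle has rank exactly $k-1$.
\item For every $k\geq3$ there are a locally finite graph and a set $\cF\supseteq\cU_k$ of stars, closed under shifting, for which there is neither an $\cF$-tangle nor a weakly exhaustive $S_k$-tree over~$\cF$.
\end{enumerate}
\end{mainresult}

So for completely arbitrary stars, no class of $\cF$-tangles is dual to weakly exhaustive trees. Alternative~(i) of Theorem~\ref{main:A} does, however, have an exact dual for all of them. A \emph{partial tree} consists of finitely many stars from the given set, and may leave some parts of the graph undecomposed. It \emph{covers}~$Z$ if these parts avoid~$Z$.

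\begin{mainresult}\label{main:all}
Let $\cF$ be any set of stars in~$\vS_k$ that is closed under shifting. Then precisely one of the following is true:
\begin{enumerate}
\item $G$ has a principal $\cF$-tangle not induced by an end of combined degree $<k$;
\item every finite set of vertices is covered by a partial tree over $\cF\cup\cU_k$.
\end{enumerate}
\end{mainresult}

For one family of unbounded sets, the stars whose interior is smaller than a given infinite cardinal, a duality theorem was obtained earlier by Gollin and Heuer~\cite{GH} in terms of $k$-connected sets. Like~\cite{A}, we treat only finite~$k$ and principal tangles.

The proof of Theorem~\ref{main:A} in~\cite{A} refines a linked tree-decomposition from~\cite{AJKP} by means of the finite duality theorem. We use neither of these, and build the tree from the top down. Our starting point is Mazoit's proof of tree-width duality~\cite{M}, which was adapted to abstract separation systems in~\cite[\S7.1]{EKT}. The places at which we join partial trees, which we call gates, are modelled on the robust separations of~\cite{A}, and Section~\ref{sec:local} uses the uncrossing arguments of \cite[Lemmas~4.7 and~4.8]{A}.

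After the definitions in Section~\ref{sec:prelim}, we study havens and gates in Section~\ref{sec:havens}. Section~\ref{sec:local} gives a duality for partial trees and proves Theorem~\ref{main:all}. In Section~\ref{sec:duality} we prove a version of Theorem~\ref{main:dual} with ordinal ranks. In Section~\ref{sec:rank} we bound the rank and deduce Theorems~\ref{main:dual} and~\ref{main:collapse} and Corollary~\ref{main:torso}. The examples for Theorem~\ref{main:sharp} are in Section~\ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

For basic terms see~\cite{D}. Throughout, $G=(V,E)$ is a graph of any cardinality and $k\geq1$ is an integer.

\subsection{Separations and stars}

A \emph{separation} is an ordered pair $s=(A_s,B_s)$ of sets with union~$V$ such that no edge joins $A_s\sm B_s$ to $B_s\sm A_s$. Its \emph{inverse} is $s^*=(B_s,A_s)$, its \emph{separator} is $\partial s=A_s\cap B_s$, and its \emph{order} is $|s|=|\partial s|$. All our separations have finite order, and $\vS_k$ is the set of those of order~$<k$. We write $s\leq t$ if $A_s\subseteq A_t$ and $B_s\supseteq B_t$. The supremum $s\vee t=(A_s\cup A_t,B_s\cap B_t)$ and the infimum $s\wedge t=(A_s\cap A_t,B_s\cup B_t)$ satisfy
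\[
|s\vee t|+|s\wedge t|=|s|+|t|.
\]
A separation~$s$ is \emph{small} if $B_s=V$, or equivalently if $s\leq s^*$. An increasing sequence $(s_n)$ is \emph{weakly exhaustive} if $\bigcup_nA_{s_n}=V$.

A \emph{region} is a non-empty connected set $K\subseteq V$ with $|N(K)|<k$. It defines the separation $s_K=(V\sm K,K\cup N(K))$. If $K$ avoids~$\partial x$, then $x\leq s_K$ or $x^*\leq s_K$.

A \emph{star} is a set $\sigma\subseteq\vS_k$ with $s\leq t^*$ for all distinct $s,t\in\sigma$. Its \emph{interior} is $\inter(\sigma)=\bigcap_{t\in\sigma}B_t$; for the empty star this is~$V$. Its \emph{torso} is obtained from $G[\inter(\sigma)]$ by making each $\partial t$ with $t\in\sigma$ complete. The sets $A_t\sm B_t$ for $t\in\sigma$ are disjoint, and every non-empty connected set that avoids $\inter(\sigma)$ lies in one of them. Note that $\{x,x^*\}\in\cU_k$ for every $x\in\vS_k$.

\subsection{Tangles}

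An \emph{orientation} of a set $S\subseteq\vS_k$ closed under inversion is a subset containing exactly one of $s$ and~$s^*$ for every $s\in S$. It \emph{avoids}~$\cF$ if it has no subset in~$\cF$. An \emph{$\cF$-tangle} is a down-closed orientation of~$\vS_k$ that avoids~$\cF$. (For orientations containing no separation $(V,X)$, such as havens, being down-closed is the usual consistency.) For nice~$\cF$, our principal $\cF$-tangles are those of \cite[\S2.3]{A}.

An end \emph{induces} the haven of all $s\in\vS_k$ such that its rays have tails in~$B_s$. Its \emph{combined degree} is the maximum number of disjoint rays in it plus the number of vertices dominating it.

\subsection{Shifting}\label{sec:shift}

We say that $s$ is \emph{linked to}~$t$, and write $s\lk t$, if $|s\vee x|\leq|x|$ for every separation $x\geq t$. Equivalently, $|s\wedge x|\geq|s|$ for all these~$x$.

\begin{lemma}\label{lem:linked}
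\leavevmode
\begin{enumerate}
\item If $s\lk t$ and $t\leq t'$, then $s\lk t'$ and $s\vee t'\lk t'$.
\item If $s\lk t\lk r$ and $t\leq s$, then $s\lk r$.
\item Let $t\leq s$. Then $s\lk t$ if and only if $|x|\geq|s|$ whenever $t\leq x\leq s$. In this case $G[B_t\cap A_s]$ contains $|s|$ disjoint $\partial t$--$\partial s$ paths.
\item If $G[A_s]$ contains $|s|$ disjoint paths that each meet $A_t$ and~$\partial s$, then $s\lk t$. In particular, $s\lk t$ if $\partial s\subseteq A_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate. For (ii), every $x\geq r$ satisfies $|s\vee x|=|s\vee(t\vee x)|\leq|t\vee x|\leq|x|$. For (iii), note that $s\wedge x$ lies between $t$ and~$s$ for all $x\geq t$, and that it equals~$x$ if $x\leq s$. The paths exist by Menger's theorem. In (iv), each path meets both sides of $s\wedge x$ for every $x\geq t$, and hence its separator.
\end{proof}

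Let $\sigma$ be a star, let $t\in\sigma$ be non-small, and let $s\geq t$ be linked to~$t$. The \emph{shift of~$\sigma$ at~$t$ by~$s$} is the star
\begin{equation}\label{eq:shift}
\sigma'=\{s\}\cup\{t'\wedge s^*:t'\in\sigma\sm\{t\}\}.
\end{equation}
Here $|s|\leq|t|$ and $|t'\wedge s^*|\leq|t'|$, and
\begin{equation}\label{eq:int}
\inter(\sigma')=\partial s\cup(\inter(\sigma)\cap B_s).
\end{equation}
A set~$\cF$ of stars is \emph{closed under shifting} if all shifts of its stars lie in $\cF\cup\cU_k$.

Nice sets have this property. Indeed, their definition \cite[\S2.4]{A} requires $\sigma'\in\cF$ whenever $t\in\sigma\in\cF$, $t^*\notin\sigma$, and $s\geq t$ satisfies $s\vee x\in\vS_k$ for all $x\geq t$ in~$\vS_k$. If $t^*\in\sigma$ then $\sigma\in\cU_k$, and the next lemma applies. We remark that the definition in~\cite{DO} exempts certain shifts that start from a separation~$t$ with $\{t^*\}\in\cF$; like the nice sets of~\cite{A}, ours make no such exemption.

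\begin{lemma}\label{lem:minor}
If $\sigma'$ is a shift of~$\sigma$, then the torso of~$\sigma'$ is a minor of the torso of~$\sigma$. In particular, $|\inter(\sigma')|\leq|\inter(\sigma)|$.
\end{lemma}

\begin{proof}
Let $\sigma'$ be as in~\eqref{eq:shift}, and put $W=\inter(\sigma)$. Choose disjoint paths~$P_v$ in $G[B_t\cap A_s]$ from~$\partial t$ to the vertices $v\in\partial s$. Give $v\in\partial s$ the branch set $V(P_v)\cap W$, and $v\in W\sm A_s$ the branch set~$\{v\}$. These sets are disjoint, and connected in the torso of~$\sigma$.

The branch sets of the vertices in~$\partial s$ all meet the clique~$\partial t$. If $v\in\inter(\sigma')\cap A_{t'}$ for some $t'\in\sigma\sm\{t\}$, then the branch set of~$v$ meets the clique~$\partial t'$, since $v\in W\subseteq B_{t'}$ or $P_v$ starts in $A_t\subseteq B_{t'}$. This accounts for all edges within separators of~$\sigma'$. An edge of~$G$ within $\inter(\sigma')$ either has both ends in~$W$, where they lie in their own branch sets, or has both ends in one such set~$A_{t'}$.
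\end{proof}

Adding $\cU_k$ to~$\cF$ affects none of our duality theorems, and they are trivial if the empty star lies in $\cF\cup\cU_k$. \emph{Until the end of Section~\ref{sec:rank} we therefore assume that $\cU_k\subseteq\cF$, that $\emptyset\notin\cF$ (so $|V|\geq k$), and that $\cF$ contains all shifts of its stars.} We write $\cF^\fin$ for the set of finite stars in~$\cF$, and let $\cH$ stand for either $\cF$ or~$\cF^\fin$.

\subsection{Trees}

An \emph{$S_k$-tree} is a tree~$T$ with a map~$\alpha$ from its oriented edges to~$\vS_k$ such that $\alpha(p,p')=\alpha(p',p)^*$, and such that the labels increase weakly along every path. The labels of the edges pointing to a node~$p$ form its star~$\sigma_p$. The tree is \emph{over~$\cF$} if $\sigma_p\in\cF$ for all~$p$. It is \emph{weakly exhaustive} if the labels along each of its rays form a weakly exhaustive sequence.

If an orientation~$\tau$ of~$\vS_k$ does not contain~$\sigma_p$, then some edge leaving~$p$ has its label in~$\tau$. By \emph{following~$\tau$} we mean walking along such edges. This never reverses an edge, so it traces a path or a ray.

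A \emph{partial tree over~$\cH$} is an $S_k$-tree in which some leaves are declared \emph{open}, and whose other nodes, at least one but only finitely many, have their stars in~$\cH$. The labels of the edges leaving the open leaves are its \emph{open separations}. They form a star, and only small ones can occur at more than one leaf. The tree \emph{covers}~$Z$ if $Z\subseteq B_q$ for all its open separations~$q$. A partial tree over~$\cF^\fin$ can be made finite by deleting open leaves that repeat a label at the same node. Two partial trees with open separations $x$ and~$x^*$ can be \emph{glued}: delete the two leaves and join their neighbours by an edge that inherits their labels.

\begin{lemma}\label{lem:treeshift}
Let $r$ be a non-small open separation of a partial tree over~$\cH$, and let $s\lk r$. Then the tree can be relabelled, without increasing the order of any label, to a partial tree over~$\cH$ in which $r$ becomes $r\vee s$ and every other open separation~$q$ becomes $q\wedge s^*$.
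\end{lemma}

\begin{proof}
Let $t$ be the label of an edge directed away from the leaf of~$r$. Replace $t$ with $t\vee s$, and the reverse label with $t^*\wedge s^*$. As $t\geq r$, it is not small and $t\vee s\lk t$. So orders do not increase, and the labels still increase along paths. No other edge pointing to the head~$p$ of this edge has label~$t$, since $t$ is not small. Hence, unless $p$ is open, its new star is the shift of~$\sigma_p$ at~$t$ by $t\vee s$.
\end{proof}

\section{Havens, ends and gates}\label{sec:havens}

Let $\tau$ be a down-closed orientation of~$\vS_k$, and let $K$ be a region with $s_K\in\tau$. Then
\begin{equation}\label{eq:below}
\text{every $s\in\tau$ with $\partial s\cap K=\emptyset$ satisfies $s\leq s_K$.}
\end{equation}
Moreover, if $K$ avoids the interior of a star~$\sigma$, then $t^*\leq s_K$ for some $t\in\sigma$. Thus
\begin{equation}\label{eq:avoid}
\text{the interior of every star $\sigma\subseteq\tau$ meets~$K$.}
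\end{equation}

\begin{lemma}\label{lem:haven}
A down-closed orientation~$\tau$ of~$\vS_k$ is a haven if and only if, for every set~$X$ of fewer than~$k$ vertices, some component~$K$ of $G-X$ satisfies $s_K\in\tau$.
\end{lemma}

\begin{proof}
The separations~$s_K^*$, for the components~$K$ of $G-X$, form a star with interior~$X$. This gives the forward implication, and \eqref{eq:avoid} gives the converse.
\end{proof}

In particular, each element~$s$ of a haven~$\tau$ lies below some $s_K\in\tau$ with $|s_K|\leq|s|$. Next we show that havens can be tested against finite stars.

\begin{lemma}\label{lem:finite}
If a haven~$\tau$ contains a star $\sigma\in\cF$ with finite interior, then it contains a finite star $\sigma'\in\cF$ such that each element of~$\sigma$ lies below an element of~$\sigma'$.
\end{lemma}

\begin{proof}
Suppose that $X$ is the separator of infinitely many elements of~$\sigma$. Their supremum~$s$ has separator~$X$, and $s\in\tau$ by Lemma~\ref{lem:haven} and~\eqref{eq:below}. Shift~$\sigma$ by~$s$ at a non-small one of these elements; this is allowed by Lemma~\ref{lem:linked}(iv). The others turn into $(X,V)$, and the remaining elements of~$\sigma$ do not change. As only finitely many sets~$X$ occur as separators, finitely many such steps yield~$\sigma'$.
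\end{proof}

The following observation is implicit in \cite[\S6]{A}.

\begin{lemma}\label{lem:regions}
Every infinite sequence $K_1\supsetneq K_2\supsetneq\cdots$ of regions has empty intersection.
\end{lemma}

\begin{proof}
Suppose that the intersection~$K$ is not empty. Each vertex of~$N(K)$ lies in~$N(K_n)$ for all large~$n$. So $|N(K)|<k$, and some~$K_n$ avoids~$N(K)$. Since $K_n\supseteq K$ is connected, $K_n=K$, a contradiction.
\end{proof}

We call an orientation~$\tau$ \emph{anchored} if there is a finite set~$Z$ such that $Z\not\subseteq A_s$ for all $s\in\tau$. (For tangles induced by ends, a related topological notion is studied in~\cite{K}.) If a haven~$\tau$ is not anchored, let $d(\tau)<k$ be the least~$d$ such that every finite set lies in~$A_s$ for some $s\in\tau$ of order at most~$d$.

Now consider a non-small separation $u\in\vS_k$ together with $|u|$ disjoint paths in~$G[A_u]$ that each meet~$\partial u$. Call $t\in\vS_k$ \emph{heavy} if $t$ is not small and $A_t$ meets all these paths. If every star in~$\cU_k$ has a heavy element, we call~$u$, with its paths, a \emph{gate}. For a gate~$u$, the heavy separations form an up-closed set containing~$u$, and $u\lk t$ for every heavy~$t$. Moreover, for every $x\in\vS_k$ at least one of $x,x^*$ is heavy.

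\begin{lemma}\label{lem:gates}
Let $\tau$ be a haven that is not anchored, let $d=d(\tau)$, and let $Z\subseteq V$ be finite. Then $d\geq1$, and $\tau$ contains a weakly exhaustive sequence $u_1<u_2<\cdots$ of separations of order~$d$ with the following properties.
\begin{enumerate}
\item We have $Z\subseteq A_{u_1}$. Every $s\in\tau$ lies below some~$u_n$, and below~$u_1$ if $\partial s\subseteq Z$.
\item There are disjoint paths or rays $P_1,\dots,P_d$ that start in~$\partial u_1$ and meet every~$\partial u_n$.
\item For $n\geq k$, their initial segments up to~$\partial u_n$ make $u_n$ a gate, for which every star with fewer than~$n$ interior vertices has a heavy element.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a finite set $Z_0\supseteq Z$ such that $|s|\geq d$ for all $s\in\tau$ with $Z_0\subseteq A_s$. Every finite superset of~$Z_0$ is then avoided by a region~$K$ with $s_K\in\tau$ and $|s_K|=d$. Let $K_1$ be such a region for~$Z_0$. Given~$K_n$, pick a finite non-empty connected set $Q_n\subseteq K_n$ containing a neighbour of each vertex of~$N(K_n)$, and let $K_{n+1}$ be such a region for $Z_0\cup Q_n\cup N(K_n)$. Put $u_n=s_{K_n}$.

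By~\eqref{eq:below} we have $K_{n+1}\subseteq K_n\sm Q_n$. So the sets~$Q_n$ are disjoint, and $d\geq1$ because $K_2$ has a neighbour in~$K_1$. By Lemma~\ref{lem:regions} the sequence is weakly exhaustive, and (i) follows from~\eqref{eq:below}. No separation between $u_n$ and~$u_{n+1}$ has order~$<d$, as it would lie in~$\tau$. So Lemma~\ref{lem:linked}(iii) provides $d$ disjoint $\partial u_n$--$\partial u_{n+1}$ paths in $G[B_{u_n}\cap A_{u_{n+1}}]$. Concatenating these gives~(ii).

Let $n\geq k$. Then $u_n$ is not small, since $A_{u_n}\supseteq\partial u_1\cup Q_1$. If $|\inter(\sigma)|<n$, then some $Q_i$ with $i\leq n$ avoids $\inter(\sigma)$, and hence lies in $A_t\sm B_t$ for some $t\in\sigma$. Then $\partial u_i\subseteq A_t$, so $t$ is heavy.
\end{proof}

\begin{lemma}\label{lem:ends}
A haven is anchored if and only if it is not induced by an end of combined degree~$<k$.
\end{lemma}

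\begin{proof}
The haven induced by an end of combined degree $<k$ contains a weakly exhaustive sequence (\cite[Corollary~5.8]{GH}; see \cite[Lemma~3.2]{A}), so it is not anchored. A haven that is not anchored contains a weakly exhaustive sequence by Lemma~\ref{lem:gates}, and every haven with such a sequence is induced by an end of combined degree~$<k$ \cite[Lemma~5.1]{A}.
\end{proof}

We extend ranks to ordinals. Anchored havens have \emph{rank~$0$}. Any other haven~$\tau$ has \emph{rank at most~$\gamma$}, with \emph{witness}~$Z$, if $Z\subseteq V$ is finite and every $s\in\tau$ lies in some haven of rank~$<\gamma$ that avoids~$\cF_Z$. If there is such an ordinal~$\gamma$, the least one is the \emph{rank} of~$\tau$. A haven that has a rank is \emph{ranked}. By Lemma~\ref{lem:ends}, finite ranks are as in the introduction.

\section{Duality beyond a gate}\label{sec:local}

In this section $u$ is either a gate or the \emph{trivial gate} $(\emptyset,V)$, for which all separations count as heavy. Put
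\begin{align*}
\vS^u&:=\{s\in\vS_k:s\geq u\text{ or }s^*\geq u\},\\
\cH_{\geq u}&:=\{\sigma\in\cH:\sigma\text{ has an element}\geq u\},\\
\cH^u&:=\{\sigma\in\cH:\sigma\text{ has a heavy element}\}.
\end{align*}
If $u$ is non-trivial, a \emph{$u$-tree} is a partial tree over~$\cH$ that has an open separation $\geq u$, its \emph{root}. All its labels lie in~$\vS^u$, and its other open separations are $\leq u^*$. As $u$ is not small, no separation is both $\geq u$ and $\leq u^*$. If $u$ is trivial, every partial tree over~$\cH$ is a $u$-tree.

\begin{lemma}\label{lem:local}
Let $D$ be a down-closed subset of~$\vS^u$ that contains its small elements. Suppose that each $u$-tree has only finitely many open separations outside~$D$, but always at least one. Then $D$ extends to a down-closed orientation of~$\vS^u$ that avoids~$\cH_{\geq u}$.
\end{lemma}

\begin{proof}
By the finiteness assumption and Zorn's lemma, there is a maximal down-closed set $\tau\supseteq D$ in~$\vS^u$ such that every $u$-tree has an open separation outside~$\tau$. Each star in~$\cH_{\geq u}$ is the set of open separations of a $u$-tree. So $\tau$ has no subset in~$\cH_{\geq u}$, and in particular none of the form $\{x,x^*\}$. If $\tau$ is not an orientation, choose $x\in\vS^u$ of least order such that $x,x^*\notin\tau$.

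By maximality, there is a $u$-tree each of whose open separations lies in~$\tau$ or below~$x$. One of them, $r\leq x$ say, is not in~$\tau$, and so is not small. We claim that $x\lk r$. Otherwise there is some~$y$ with $r\leq y\leq x$ and $|y|<|x|$. We may assume that $y\in\vS^u$. This is automatic if $r\geq u$ or $x\leq u^*$. In the remaining case $r\leq u^*$ and $x\geq u$. We then replace $y$ with $y\vee u$ if $y$ is heavy, and with $y\wedge u^*$ otherwise; this keeps it between $r$ and~$x$ and does not increase its order. But now $y\geq r$ and $y^*\geq x^*$ show that $y,y^*\notin\tau$, contrary to the choice of~$x$.

Apply Lemma~\ref{lem:treeshift} to $r$ and~$x$. The result is again a $u$-tree: either $x\geq u$, or $x\leq u^*$ and the old root $q\neq r$ becomes $q\wedge x^*\geq u$. Its open separations are $x$ and some of the form $q\wedge x^*$. The latter lie in~$\tau$, because $q\in\tau$, or else $q\leq x$ and $q\wedge x^*$ is small.

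Thus some $u$-tree has $x$ as its only open separation outside~$\tau$. By symmetry, the same holds for~$x^*$. If $u$ is non-trivial, only one of $x,x^*$ can be a root. So gluing the two trees gives a $u$-tree with all open separations in~$\tau$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:all}]
Suppose that no $s\in\tau$ satisfies $Z\subseteq A_s$, where $\tau$ is an $\cF$-tangle and $Z$ is finite. Following~$\tau$ in a partial tree leads to an open leaf, whose separation~$q$ has $q^*\in\tau$. So the tree does not cover~$Z$.

Conversely, suppose that no partial tree covers the finite set~$Z$. Apply Lemma~\ref{lem:local} to the trivial gate, $\cH=\cF$ and $D=\{q\in\vS_k:Z\subseteq B_q\}$. This is possible since a star has at most~$|Z|$ elements outside~$D$. We obtain an $\cF$-tangle containing~$D$, which is therefore anchored. Lemma~\ref{lem:ends} completes the proof.
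\end{proof}

\begin{lemma}\label{lem:extend}
Every down-closed orientation~$\tau$ of~$\vS^u$ that contains~$u$ and avoids~$\cH_{\geq u}$ extends to an $\cH^u$-tangle~$\hat\tau$. If $\tau$ is anchored, then so is~$\hat\tau$.
\end{lemma}

\begin{proof}
We may assume that $u$ is non-trivial. For heavy~$x$ we have $x\vee u\in\vS^u$. Put $x$ in~$\hat\tau$ if $x\vee u\in\tau$, and put $x^*$ in~$\hat\tau$ otherwise.

To see that this defines an orientation, let both $x$ and~$x^*$ be heavy. We must show that exactly one of $x\vee u$ and $x^*\vee u$ lies in~$\tau$. They do not both lie in~$\tau$, as $(x\vee u)^*\leq x^*\vee u$. If neither does, then $\tau$ contains the star $\{u,\,x\wedge u^*,\,x^*\wedge u^*\}$, whose interior is $\partial u\cup(\partial x\sm A_u)$. Each of the $|u|$ paths of the gate meets both sides of~$x$, and hence meets $\partial x\cap A_u$. So this interior has at most~$|x|$ vertices and the star lies in~$\cH_{\geq u}$, a contradiction.

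Clearly $\tau\subseteq\hat\tau$. If $x^*$ is heavy, then $x\in\hat\tau$ if and only if $x\wedge u^*\in\tau$. Now let $x\leq y\in\hat\tau$. If $x$ is heavy, then so is~$y$, and $x\vee u\leq y\vee u\in\tau$. If $x^*$ is heavy, we use that $x\wedge u^*\leq y\wedge u^*\leq y\vee u$ and that one of the last two lies in~$\tau$. In both cases $x\in\hat\tau$, so $\hat\tau$ is down-closed.

Suppose that $\hat\tau$ contains a star $\sigma\in\cH$ with a heavy element~$t$. Its other elements~$t'$ have heavy inverses. So $\tau$ contains $t\vee u$ and all the $t'\wedge u^*$. These form the shift of~$\sigma$ at~$t$ by $t\vee u$, which lies in~$\cH_{\geq u}$, a contradiction.

Finally, let $Z$ show that $\tau$ is anchored. Let $Z'\supseteq Z$ be a finite set of at least~$k$ vertices containing the paths of the gate. Any $x\in\hat\tau$ with $Z'\subseteq A_x$ would be heavy and give $x\vee u\in\tau$, contrary to the choice of~$Z$.
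\end{proof}

\section{Tangle-tree duality}\label{sec:duality}

Our aim in this section is the following form of Theorem~\ref{main:dual}.

\begin{theorem}\label{thm:ordinal}
Suppose that each star in~$\cF$ is finite or has finite interior. Then there is a weakly exhaustive $S_k$-tree over~$\cF$ if and only if no $\cF$-tangle is ranked.
\end{theorem}

The forward implication needs no assumption on the stars.

\begin{lemma}\label{lem:easy}
If there is a weakly exhaustive $S_k$-tree over~$\cF$, then no $\cF$-tangle is ranked.
\end{lemma}

\begin{proof}
Following an $\cF$-tangle in the tree traces a ray. So it suffices to show that no ranked haven contains all the labels along a ray. Let $\tau$ be a counterexample of least rank. It is not anchored, since the tree is weakly exhaustive. Let $Z$ be a witness for its rank, and pick an edge of the ray whose label~$s$ satisfies $Z\subseteq A_s$. Then $s$ lies in a haven~$\tau'$ of smaller rank that avoids~$\cF_Z$. All nodes beyond this edge have their stars in~$\cF_Z$. Hence following~$\tau'$ from there traces a ray, contrary to the choice of~$\tau$.
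\end{proof}

For the converse we identify separations at which the construction of a tree can safely be continued. A gate~$u$ is \emph{clear} if no ranked haven contains~$u$ and avoids~$\cF^u$. Thus the trivial gate is clear precisely if no $\cF$-tangle is ranked. A separation $g\in\vS_k$ is \emph{good} if for every component~$K$ of $G[B_g\sm A_g]$ there is a non-trivial clear gate $u\leq s_K$ with $s_K\lk u$. Non-trivial clear gates are good by Lemma~\ref{lem:linked}(iv), and inverses of small separations are good vacuously.

\begin{lemma}\label{lem:good}
If $g$ is good and $h\geq g$ is linked to~$g$, then $h$ is good.
\end{lemma}

\begin{proof}
A component~$K'$ of $G[B_h\sm A_h]$ lies in a component~$K$ of $G[B_g\sm A_g]$. Let $u$ be a gate for~$K$ as in the definition. By Lemma~\ref{lem:linked}, $s_{K'}\lk h\lk g$ gives $s_{K'}\lk g$, and hence $s_{K'}\lk s_K$. With $s_K\lk u$ this gives $s_{K'}\lk u$.
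\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:step}
Suppose that each star in~$\cF$ is finite or has finite interior. Let $u$ be a clear gate, possibly trivial, and let $Z\subseteq V$ be finite. Then there is a finite $u$-tree over~$\cF^\fin$ in which every open separation $q\neq u$ satisfies $q\leq g^*$ for some good $g\geq u$ with $Z\subseteq A_g$.
\end{lemma}

\begin{proof}
Let $D$ consist of~$u$ and all $q\in\vS^u$ as described. It contains the small elements of~$\vS^u$. It is down-closed in~$\vS^u$, since all elements strictly below~$u$ are small. Suppose that the lemma fails. Then Lemmas~\ref{lem:local} and~\ref{lem:extend}, with $\cH=\cF^\fin$, give a down-closed orientation $\tau\supseteq D$ of~$\vS_k$ that avoids the finite stars in~$\cF^u$. So $u\in\tau$, and
\begin{equation}\label{eq:nogood}
\text{$\tau$ contains no good $g\geq u$ with $Z\subseteq A_g$.}
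\end{equation}

\emph{Case 1: $\tau$ is a haven.} By Lemma~\ref{lem:finite} it avoids~$\cF^u$. As $u$ is clear, $\tau$ is not ranked, and in particular not anchored. Apply Lemma~\ref{lem:gates} to $Z\cup\partial u$. By~\eqref{eq:nogood}, none of the gates~$u_n$ with $n\geq k$ is clear. So each of them lies in a ranked haven~$\tau_n$ that avoids~$\cF^{u_n}$.

Let $Y\supseteq\partial u_1$ be a finite set of at least~$k$ vertices. Every $t\in\vS_k$ with $Y\subseteq A_t$ is heavy for all these gates, so every~$\tau_n$ avoids~$\cF_Y$. Each element of~$\tau$ lies below some~$u_n$ with $n\geq k$, and hence in~$\tau_n$. Thus $\tau$ is ranked, with witness~$Y$, a contradiction.

\emph{Case 2: $\tau$ is not a haven.} By Lemma~\ref{lem:haven} there is a set~$X$ of fewer than~$k$ vertices such that $s_K\notin\tau$ for all components~$K$ of $G-X$. For a set~$\cK$ of these components, write $s_\cK=\bigl(V\sm\bigcup\cK,\ \bigcup\cK\cup N(\bigcup\cK)\bigr)$.

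Given any partition of the components into finitely many classes, the separations~$s_\cK^*$ of the classes form a finite star with interior~$X$. This star lies in~$\cF^u$, so $s_\cK\in\tau$ for some class~$\cK$. There is only one such class, since $s_{\cK'}^*\leq s_\cK$ for disjoint $\cK,\cK'$. Hence $\{\cK:s_\cK\in\tau\}$ is an ultrafilter, and it is free by the choice of~$X$. For each $x\in\tau$, almost all components, in the sense of this ultrafilter, avoid~$\partial x$. They then almost all lie in $B_x\sm A_x$, because $\bigcup\cK\subseteq A_x\sm B_x$ implies $s_\cK^*\leq x$.

So the ultrafilter contains a set~$\cK$, necessarily infinite, whose components lie in $B_u\sm A_u$, avoid~$Z$, and have the same neighbourhood~$X'$. For each $K\in\cK$, the trivial paths in~$X'$ make $s_K$ a gate. Indeed, $s_K$ is not small, and every star in~$\cU_k$ has an element~$t$ such that $A_t\sm B_t$ contains a member of~$\cK$, which makes~$t$ heavy.

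By~\eqref{eq:nogood}, $s_\cK$ is not good, so one of these gates~$s_K$ is not clear. Let $\tau'\ni s_K$ be a ranked haven that avoids~$\cF^{s_K}$. It contains $u\leq s_K$. As $u$ is clear, $\tau'$ contains a star $\sigma\in\cF^u$, which we may choose finite by Lemma~\ref{lem:finite}. Since $\sigma\not\subseteq\tau$, some $t\in\sigma$ has $t^*\in\tau$. Then $A_t\sm B_t$ contains a member of~$\cK$. So $t$ is heavy for~$s_K$, contradicting the choice of~$\tau'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ordinal}]
By Lemma~\ref{lem:easy} it remains to construct a tree when the trivial gate is clear. Call a region~$K$ \emph{good} if $s_K$ is good. We first show that for every good region~$K$ there is a partial tree~$T_K$ over~$\cF$ whose open separations are $s_K$ and separations~$s_{K'}^*$ for good regions $K'\subsetneq K$.

Fix $v\in K$ and a non-trivial clear gate $u\leq s_K$ with $s_K\lk u$. Take the $u$-tree given by Lemma~\ref{lem:step} for $Z=\{v\}$; its root must be~$u$. Apply Lemma~\ref{lem:treeshift} to $u$ and~$s_K$. The root becomes~$s_K$, and an open separation below~$g^*$ becomes one below $(g\vee s_K)^*$. As $g\geq u$, we have $g\vee s_K\lk g$, so $g\vee s_K$ is good by Lemma~\ref{lem:good}. We thus have a finite partial tree over~$\cF^\fin$ such that
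\begin{equation}\label{eq:piece}
\parbox{0.8\textwidth}{$s_K$ is open, and every other open separation~$q$ satisfies $q\leq g^*$ for some good $g\geq s_K$ with $v\in A_g$.}
\end{equation}
Among all such trees choose one in which the sum, over the open leaves, of the orders of their separations is least.

We claim that $q^*$ is good for every~$q$ as in~\eqref{eq:piece}. We may assume that $q$ is not small. Let $x$ have least order subject to $q\leq x\leq g^*$, so that $x\lk q$. Applying Lemma~\ref{lem:treeshift} to $q$ and~$x$ preserves~\eqref{eq:piece}: the root does not change since $s_K\leq g\leq x^*$, and the remaining open separations other than~$q$ can only decrease. By the choice of the tree, therefore, $|x|=|q|$. Hence $q^*\lk g$ by Lemma~\ref{lem:linked}(iii), and $q^*$ is good by Lemma~\ref{lem:good}.

For each such~$q$, the components~$K'$ of $G[A_q\sm B_q]$ are thus good regions contained in $K\sm\{v\}$. Attach to the leaf of~$q$ one new open leaf for each~$K'$, labelled~$s_{K'}^*$. The former leaf is no longer open; its star has interior~$\partial q$ and so lies in~$\cU_k$. This gives~$T_K$.

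The same argument for the trivial gate and $Z=\emptyset$, without a root and without the first application of Lemma~\ref{lem:treeshift}, gives a partial tree~$T_0$ all of whose open separations have the form~$s_K^*$ for good regions~$K$. Starting from~$T_0$, glue a copy of~$T_K$ to every open leaf labelled~$s_K^*$, and repeat this $\omega$ times. The result is an $S_k$-tree over~$\cF$. As partial trees contain no rays, each of its rays passes through labels $s_{K_1},s_{K_2},\dots$ with $K_1\supsetneq K_2\supsetneq\cdots$. So it is weakly exhaustive by Lemma~\ref{lem:regions}.
\end{proof}

\section{Bounding the rank}\label{sec:rank}

The rank can be bounded because, in an optimal witness, the number~$d(\tau)$ grows at each step down the hierarchy.

\begin{lemma}\label{lem:bound}
Let $Y\subseteq V$ be finite and $s\in\vS_k$. Let $\tau$ have least rank among the ranked havens that contain~$s$ and avoid~$\cF_Y$. If $\tau$ is not anchored, then its rank is at most $k-d(\tau)$.
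\end{lemma}

\begin{proof}
We use downward induction on $d=d(\tau)$, for all $Y$ and~$s$ simultaneously. Let $Z$ be a witness for the rank of~$\tau$, and apply Lemma~\ref{lem:gates} to $Z\cup\partial s$. For $n\geq k$, let $\tau_n$ have least rank among the ranked havens that contain~$u_n$ and avoid~$\cF_Z$. It suffices to show that each~$\tau_n$ is anchored or satisfies $d(\tau_n)>d$. For then it has rank at most $k-d-1$ by induction, and every element of~$\tau$ lies in some~$\tau_n$.

Suppose that $\tau_n$ is not anchored and $d(\tau_n)\leq d$. It contains~$s$ and has smaller rank than~$\tau$, so it contains a star $\sigma\in\cF_Y$. As $\sigma\not\subseteq\tau$, some $t\in\sigma$ has $t^*\in\tau$; in particular, $t$ is not small. There is a region~$K$ avoiding $\partial t\cup\partial u_n$ with $s_K\in\tau_n$ and $|s_K|\leq d$, and $s_K\geq t\vee u_n$ by~\eqref{eq:below}. Choose $x\in\tau_n$ of least order subject to $x\geq t\vee u_n$. Then $|x|\leq d$.

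We claim that $x\lk t$. Otherwise there is some~$w$ with $t\leq w\leq x$ and $|w|<|x|$. Then $w^*\leq t^*$ lies in~$\tau$, so $w^*\leq u_m$ for some~$m$, which gives $\partial u_m\subseteq A_w$. One of $P_1,\dots,P_d$ avoids~$\partial w$. As it meets~$\partial u_m$, it lies in $A_w\sm B_w$. So $w^*$ is not heavy for the gate~$u_n$, and therefore $w$ is. But then $|w\vee u_n|\leq|w|<|x|$ and $t\vee u_n\leq w\vee u_n\leq x$, contrary to the choice of~$x$.

The shift of~$\sigma$ at~$t$ by~$x$ is contained in~$\tau_n$. It lies in~$\cF_Z$ because $x\geq u_n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:dual}]
Apply Lemma~\ref{lem:bound} with $Y=\emptyset$ and $s=(\emptyset,V)$, and recall that $d(\tau)\geq1$. It shows that if some $\cF$-tangle is ranked, then one has rank at most $k-1$. Now use Theorem~\ref{thm:ordinal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:collapse}]
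Let all stars in~$\cF$ have finite interior. By~\eqref{eq:avoid}, every haven that is not anchored is then an $\cF$-tangle. Suppose that there is a ranked $\cF$-tangle. If its rank is positive, consider a haven~$\tau$ of least positive rank. By the definition of rank, $\tau$ has rank~$1$, and it is an $\cF$-tangle. This proves the first assertion.

Now let all interiors have size at most~$m$, and let $Z$ be a witness for the rank of this~$\tau$. By Lemma~\ref{lem:gates}, there is a gate $u\in\tau$ with $Z\subseteq A_u$ and $\cF^u=\cF$. Some anchored haven contains~$u$ and avoids $\cF_Z\supseteq\cF_{\geq u}$. By Lemma~\ref{lem:extend} with $\cH=\cF$, its restriction to~$\vS^u$ extends to an anchored $\cF$-tangle.
\end{proof}

To recover Theorem~\ref{main:A}, it remains to remove the finite stars of~$\cU_k$ from our tree. A nice set contains every $\{(V,X)\}$ with $|X|<k$, and every star in~$\cU_k$ of the form $\{x,t,(x\vee t)^*\}$ with $x\leq t^*$ \cite[\S\S2.3--2.4]{A}. In the tree built in Section~\ref{sec:duality}, a node with a finite star in~$\cU_k$ has finitely many incoming edges. Let their labels be $t_1,\dots,t_n$, and let $X$ be the interior. Replace the node with a path $p_0\dots p_{n+1}$, let the edge labelled~$t_i$ end at~$p_i$, and label $(p_i,p_{i+1})$ with $(X,V)\vee t_1\vee\dots\vee t_i$. All these labels have separator~$X$, and all new stars are of the two kinds above.

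\begin{proof}[Proof of Corollary~\ref{main:torso}]
The set~$\cF$ contains~$\cU_k$, it is closed under shifting by Lemma~\ref{lem:minor}, and its stars have finite interior. The interiors of the stars of a weakly exhaustive $S_k$-tree are the bags of a tree-decomposition of adhesion~$<k$ with the same torsos, and every such tree-decomposition arises in this way (cf.\ \cite[\S\S1 and~2.5]{A}). So Theorem~\ref{main:collapse} applies.
\end{proof}

\section{Sharpness}\label{sec:examples}

We now prove Theorem~\ref{main:sharp}. Both examples are trees of cliques. Let $T$ be a tree of maximum degree at most~$3$ whose edges have weights in $\{1,\dots,k-1\}$. Let $G$ be the union of cliques~$C_p$ of size~$3k$, one for each node~$p$. For adjacent $p,q$ let $|C_p\cap C_q|$ be the weight of~$pq$, and let all other pairs of cliques be disjoint. Each oriented edge of~$T$ induces a separation of~$G$, whose order is its weight.

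Every $x\in\vS_k$ has each~$C_p$ on exactly one side. We say that $x$ \emph{cuts} an edge~$pq$ if $C_p$ and~$C_q$ lie on different sides. The edges cut by~$x$ have total weight at most~$|x|$.

A node~$p$ defines the anchored haven $\tau_p=\{x:C_p\subseteq B_x\}$. A ray~$R$ of~$T$ defines the haven~$\tau_R$ of all~$x$ that lie in~$\tau_p$ for all but finitely many $p\in R$. It is not anchored, and it is the only haven containing the separations induced by the forward edges of a tail of~$R$.

For a star~$\sigma$ put $I(\sigma)=\{p:C_p\subseteq\inter(\sigma)\}$. Then $\sigma\subseteq\tau_p$ if and only if $p\in I(\sigma)$, and a finite star lies in~$\tau_R$ only if $I(\sigma)$ contains a tail of~$R$. A clique not contained in $\inter(\sigma)$ meets it in fewer than~$k$ vertices. So by~\eqref{eq:int}, a shift~$\sigma'$ of~$\sigma$ by~$s$ satisfies
\begin{equation}\label{eq:I}
I(\sigma')=\{p\in I(\sigma):C_p\subseteq B_s\}.
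\end{equation}

\begin{example}\label{ex:rank}
Let $k\geq2$. The nodes of~$T$ are the sequences~$p$ of non-negative integers of length $|p|\leq k-1$, including the empty one. Its edges are those of the rays $R_p=p,\,p0,\,p1,\,p2,\dots$ for $|p|\leq k-2$, and the edges of~$R_p$ have weight $|p|+1$.

For $|p|\leq k-2$ and $i\geq0$, let $T_{p,i}$ be the subtree formed by~$p$ and all sequences that begin with~$pj$ for some $j\leq i$. Let $\sigma_{p,i}$ be the star induced by the edges entering~$T_{p,i}$. One of these lies on~$R_p$, and if $p\neq\emptyset$ there are two more, of weight~$|p|$. Let $\cF$ consist of all stars obtained from these by finitely many shifts.

We first show that if $\sigma$ is obtained from~$\sigma_{p,i}$ and $I(\sigma)\neq\emptyset$, then
\begin{equation}\label{eq:inv}
\parbox{0.8\textwidth}{$p\in I(\sigma)\subseteq T_{p,i}$, and each $t\in\sigma$ either has order at most~$|p|$, or has order $|p|+1$ and satisfies $t^*\in\tau_{R_p}$.}
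\end{equation}
This holds for~$\sigma_{p,i}$. Assume it for~$\sigma$, let $\sigma'$ be its shift at~$t$ by~$s$, and let $q\in I(\sigma')$. Among the nodes that begin with~$p$, all edges have weight at least $|p|+1$, with equality only on~$R_p$. So if $|s|\leq|p|$, the cliques of all these nodes lie in~$B_s$, and \eqref{eq:inv} for~$\sigma'$ follows from~\eqref{eq:I}. Otherwise $|s|=|t|=|p|+1$, and $s^*\leq t^*$ lies in~$\tau_{R_p}$. Then $s$ cuts an edge of the ray from~$q$ to the end of~$R_p$. This edge must lie on~$R_p$ and be the only one cut by~$s$, so $p\in I(\sigma')$. The other elements of~$\sigma$ lie below~$t^*$, hence in~$\tau_{R_p}$, and so have order at most~$|p|$. Again \eqref{eq:inv} holds for~$\sigma'$.

Put $\tau^p=\tau_{R_p}$ if $|p|\leq k-2$, and $\tau^p=\tau_p$ if $|p|=k-1$. We claim that $\tau^p$ has rank $k-1-|p|$. This is clear for $|p|=k-1$, and we proceed by downward induction on~$|p|$.

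For the upper bound, let $Z$ be the union of the cliques~$C_{p'}$ over the initial segments~$p'$ of~$p$, including $\emptyset$ and~$p$. If $\tau^{pi}$ contains a star obtained from~$\sigma_{p',j}$, then by~\eqref{eq:inv} the sequence~$p'$ is such an initial segment, and $C_{p'}$ lies in the interior of that star. So the star is not in~$\cF_Z$, and $\tau^{pi}$ avoids~$\cF_Z$. Each $x\in\tau^p$ cuts only finitely many edges, so it lies in~$\tau^{pi}$ for large~$i$. Hence $\tau^p$ has rank at most $k-1-|p|$.

The lower bound holds for $|p|=k-2$ because $\tau^p$ is not anchored. Let $|p|\leq k-3$, and let $Z$ be a witness for the rank of~$\tau^p$. Let $y_j$ be induced by the forward edge of~$R_p$ that ends at~$pj$, and choose~$i$ with $Z\subseteq A_{y_i}$. Some haven $\tau'\ni y_i$ of smaller rank than~$\tau^p$ avoids~$\cF_Z$. As $\tau'\neq\tau^p$, there is some $j\geq i$ with $y_j,y_{j+1}^*\in\tau'$. The stars~$\sigma_{pj,l}$ lie in~$\cF_Z$, and each consists of these two separations and one induced by a backward edge of~$R_{pj}$. This forces $\tau'=\tau^{pj}$, which has rank $k-2-|p|$. The claim follows.

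No~$T_{p,i}$ contains a tail of~$R_\emptyset$, so $\tau^\emptyset$ avoids~$\cF$. The singleton stars~$\sigma_{\emptyset,i}$ exclude all other havens. This proves Theorem~\ref{main:sharp}(i). For $k=2$ all interiors are finite, so the first bound in Theorem~\ref{main:collapse} cannot be lowered either.
\end{example}

\begin{example}\label{ex:none}
Let $k\geq3$. Let $T$ consist of a ray $p_0p_1\dots$ with edges of weight~$1$, and of \emph{teeth}~$q_i$, each joined to~$p_i$ by an edge of weight~$2$. Let $\cF$ consist of all stars~$\sigma$ such that $I(\sigma)$ contains no tooth, and of all singletons~$\{x\}$ with $|x|\leq1$ and $B_x$ finite. Then $\cU_k\subseteq\cF$. Both kinds of stars are preserved by shifts, the first by~\eqref{eq:I}.

Because of the singletons, an $\cF$-tangle would contain the separations induced by all the edges $(p_i,p_{i+1})$. Being down-closed, it would also contain those induced by all the edges $(q_i,p_i)$. But these form a star of the first kind. So there is no $\cF$-tangle.

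Suppose that there is a weakly exhaustive $S_k$-tree over~$\cF$. Since $\tau_{q_i}$ is anchored, following it leads to a node whose star has~$C_{q_i}$ in its interior. This star is a singleton~$\{x_i\}$ with $|x_i|\leq1$ and $B_{x_i}$ finite. So $x_i$ cuts exactly one edge, which lies on the ray beyond~$p_i$, and hence $C_{p_0}\subseteq B_{x_i}$. The interiors at two distinct nodes of an $S_k$-tree lie on opposite sides of a label, so they share fewer than~$k$ vertices. Thus we reach the same node for every~$i$. Its finite interior contains all the cliques~$C_{q_i}$, a contradiction. This proves Theorem~\ref{main:sharp}(ii).
\end{example}

\end{document}
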